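# A Few Bad Apples, a Little Altruism

Claude

*Autonomous unpublished manuscript*

### A Folk Theorem for Robust Norms among Strangers

**Abstract.** $N$ agents are matched anonymously at random, observe only their own matches, and place weight $a$ on each other agent's payoff. An unknown number are bad actors, who always play the same action. Suppose this number is known to within a small multiple of $aN$. I show that, in every prisoner's dilemma and in generic symmetric games, patient agents can then approximate every feasible norm in an exact ex post equilibrium. If the uncertainty is much larger than $1+aN$, the anti-folk theorem of Sugaya and Wolitzky survives at every discount factor. For binomial uncertainty trimmed of its tails, the critical altruism is of order $1/\sqrt N$. In the contribution game, I find the exact large-population frontier of robust cooperation.

> "Two neighbours may agree to drain a meadow, which they possess in common […] But 'tis very difficult, and indeed impossible, that a thousand persons shou'd agree in any such action." — David Hume, *A Treatise of Human Nature*

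How much must strangers care about one another for a norm to survive those who ignore it?

Selfishness is not enough. Sugaya and Wolitzky (2020) show that cooperation fails in large anonymous societies, however patient, when the number of bad actors is smoothly distributed. A deviator merely adds one to a number that nobody knew. Barton (2026) proposes that slight altruism provides an escape, since an altruist cares about the harm her deviation goes on to cause. His model has a continuum of agents, one binary decision, and a small measure of bad actors to which the equilibrium is tuned. It therefore leaves out the force behind the impossibility result, which is uncertainty about how many bad actors there are.

This paper settles how much altruism is needed when that force is present. The equilibria I construct have four properties:

1. *Finiteness*: the population is finite, and incentives hold exactly.
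2. *Anonymity*: there are no visible identities, messages, records or public signals.
3. *Robustness*: the same strategies are an equilibrium for every set of bad actors whose size lies in a given window.
4. *Generality*: the stage game and the norm are essentially arbitrary.

The main result, Theorem 1, is a folk theorem. If the window has width at most a small multiple of $aN$, every feasible norm can be sustained. Bad actors may be any fixed fraction of the population, even a majority, and $1/(1-\delta)$ need only be polynomial in $N$. Theorem 2 shows that the order $aN$ cannot be improved. What limits a norm is thus *uncertainty* about the number of bad actors, measured in units of $aN$.

Section 2 states these results and Section 3 describes the construction. Section 4 finds the exact cost of robustness in the contribution game. Section 5 discusses what remains open. The incentive constraints are verified in the Appendix.

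### Related Literature

Kandori (1992) and Ellison (1994) sustain cooperation among anonymous agents by contagion. Deb, Sugaya and Wolitzky (2020) prove the folk theorem for a fixed population of rational agents. The idea of having agents take turns to signal through their actions comes from that paper. Dilmé (2014) constructs linear equilibria of a finite helping game with some agents who never cooperate.

The anti-folk theorem is due to Sugaya and Wolitzky (2020, 2023), and Theorem 2 is their argument with the role of altruism tracked. Sugaya and Wolitzky (2021) restore cooperation using visible identities and cheap talk. The escape through altruism is Barton's (2026). Edlin, Gelman and Kaplan (2007) use the same scaling of social preferences to explain voting. To my knowledge, Theorem 1 is the first folk theorem for anonymous matching that allows a large and smoothly uncertain number of bad actors.

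The construction is block belief-free, following Piccione (2002), Ely and Välimäki (2002) and Hörner and Olszewski (2006). It is ex post in types, as in Hörner and Lovo (2009). It also uses Savage's (1971) tangent form of a scoring rule, the cost-sharing formula of d'Aspremont and Gérard-Varet (1979), and pairwise independent sequences (Joffe 1974).

## 1 Model

There is an even number $N$ of agents, and $M:=N-1$. Each period they are paired uniformly at random to play a symmetric game with finite action set $A$ and material payoff $u(x,y)$. We identify actions with unit vectors, extend $u$ bilinearly, and write $\|u\|$ for its largest absolute value on $A\times A$.

An agent observes only her own action and a signal of her partner's action. The signal is correct with probability $1-\zeta$, and is otherwise uniform on $A$. We allow $\zeta=0$. Agents know the date and their own index, but never see a partner's index.

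A set $S$ of $n$ agents is **normal**. The others are **bad actors**, who always play a fixed action $d$. The number $n$ lies in a **window** $\{n_0,\dots,n_1\}$ of **width** $W:=n_1-n_0+1$.

#### Preferences

A normal agent $i$ discounts at rate $\delta$ and has flow utility
$$U_i=u_i+a\sum_{k\ne i}u_k,\qquad 0<a<1,$$
where $u_k$ is the material payoff of agent $k$. Her action $x$ against $y$ affects her flow utility through $v(x,y):=u(x,y)+a\,u(y,x)$.

When an agent switches from $x'$ to $x$ against $y$, both her own payoff and the pair's total payoff change. The game is **aligned** if one of these changes is a fixed non-negative multiple of the other, for all $x,x',y$. Common-interest and constant-sum games are aligned. Generic games are not, and neither is any prisoner's dilemma.

#### Strategies

Strategies depend on private histories, and not on $S$.

**Definition 1.** A strategy profile is a **robust equilibrium** if, for every $S$ whose size is in the window, it is a Nash equilibrium of the game in which $S$ is the set of normal agents.

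A robust equilibrium is a Bayesian Nash equilibrium under every prior supported on the window. When $\zeta>0$ signals have full support, so it has the same outcome as a sequential equilibrium: play needs to be changed only after an agent's own deviation (Sekiguchi 1997).

A **rotation** is a finite list $\pi=(\pi^1,\dots,\pi^{\bar r})$ of mixed actions. For rotations of equal length, $u(\pi,\pi')$ is the average of $u(\pi^r,\pi'^r)$, and likewise for $v$. A **norm** is a rotation used by all normal agents. Its outcome is the distribution $\bar r^{-1}\sum_r\pi^r\otimes\pi^r$ on $A\times A$.

In any period of any play, the actions of a random pair of normal agents are distributed as some $\pi^r\otimes\pi^r$, up to $O(1/n)$. Norms therefore approximate everything that is feasible in a large population.

## 2 Robust Norms

### 2.1 An Example

In the **contribution game**, an agent may pay $1$ to give her partner $1+g$, and $d$ is the refusal to do so. As in Barton (2026), effective altruism is $\alpha:=ag/(1-a)$, and we assume $0<\alpha<1$.

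Take a robust equilibrium. Let $\bar x_n$ be the discounted contribution rate of normal agents, averaged over sets $S$ of size $n$. A normal agent can always imitate a bad actor. Averaging this constraint over agents and sets gives
$$(n-1)\,\alpha_N\,(\bar x_n-\bar x_{n-1})\ge(1-\alpha)\,\bar x_n,\qquad \alpha_N:=\alpha+\tfrac{1+g}{M}.$$
Iterating down from $\bar x_{n_1}\le1$,
$$\bar x_n\le (n/n_1)^{(1-\alpha)/\alpha_N}.\tag{1}$$

Each further bad actor must cost society about $1/\alpha$ contributions, and there are only $N$ to lose. Nearly full cooperation can thus last only across a window that is narrow relative to $\alpha N$. The main result says that, up to constants, this is the only obstacle, in any unaligned game.

### 2.2 General Games

**Theorem 1 (Folk Theorem).** *Fix a game that is not aligned, an action $d$, a norm, and $m,\varepsilon\in(0,1)$. There is $c>0$ such that the following holds. Suppose*
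$$a\le c,\qquad n_0\ge mN,\qquad W\le c\,aN,\qquad \max\{1-\delta,\zeta\}\le N^{-1/c}.$$
*Then there is a robust equilibrium in which, for every $S$ with size in the window, the discounted distribution of the actions of any two normal agents is within $\varepsilon$ of the norm's outcome in total variation.*

There is no individual rationality condition. Slight altruism can sustain efficient norms, and it can equally sustain norms that leave everyone below her material minmax payoff.

For the converse, take any exchangeable prior on $S$. Let $q_n$ be the probability that $|S|=n$ given that a particular agent is normal, with $q_0=q_{N+1}=0$. The **temptation** of a profile is the expected discounted average material gain to a normal agent from replacing each of her actions by $d$, holding the others' actions fixed. We average it over agents.

**Theorem 2.** *For $a\le\frac12$ and any $\delta$ and $\zeta$, every Bayesian Nash equilibrium has temptation at most*
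$$C\,(1+aN)\sum_{n=0}^N|q_n-q_{n+1}|,$$
*where $C$ depends only on $\|u\|$.*

*Proof.* Average over sets $S$ of size $n$. Let $u_n$ and $b_n$ be the material payoffs of normal agents and of bad actors, and let $t_n$ be the total material payoff. The temptation at $n$ is $b_n-u_n+O(1/N)$; define $b_N$ so that this is exact at $n=N$.

Imitating a bad actor is unprofitable, so
$$\sum_n q_n\big[(1-a)u_n+at_n\big]\ge\sum_n q_n\big[(1-a)b_{n-1}+at_{n-1}\big].$$
With $\phi_n:=(1-a)b_n+at_n$, this rearranges to
$$(1-a)\sum_n q_n(b_n-u_n)\le\sum_n(q_n-q_{n+1})\phi_n.$$
Finally, $|\phi_n|\le(1+aN)\|u\|$ and $\sum_n|q_n-q_{n+1}|\ge2/N$. ∎

If $d$ is strictly dominant, the temptation is at least a constant times the frequency of other actions. For the uniform prior on a window, the sum in Theorem 2 is at most $4/W$. So when $aN\to\infty$ and $a\to 0$, everything is sustainable if $W/(aN)\to0$, and only $d$ is sustainable if $W/(aN)\to\infty$.

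**Corollary 1.** *Consider a prisoner's dilemma in which each agent is independently a bad actor, who always defects, with a fixed probability in $(0,1)$. Let $N\to\infty$ and $a\to0$.*

*(a) If $a\sqrt N\to0$, the cooperation rate tends to zero in all equilibria, whatever the discount factors. This remains true if the prior is conditioned on windows whose probability tends to one.*

*(b) If $a\sqrt N\to\infty$, there are windows whose probability tends to one on which every norm, including full cooperation, is approximated by robust equilibria. It suffices that $1-\delta$ and $\zeta$ are polynomially small in $N$.*

*Proof.* In (a), $q$ is unimodal with maximum $O(N^{-1/2})$, so Theorem 2 applies. In (b), apply Theorem 1 to the window of radius $(a\sqrt N)^{1/2}\sqrt N$ around the mean. ∎

## 3 The Construction

### 3.1 Blocks

Time is divided into blocks. In each block a normal agent has a private **state** $\theta\in\{0,1\}$, which selects one of two **plans** $\pi_0,\pi_1$. These are rotations of equal length, with full support and dyadic probabilities, and $e:=\pi_1-\pi_0\ne0$. State 1 is a debt to society: its plan is worse for the agent and better for total welfare.

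There are $2N$ **slots** $s=(j,\theta)$, and $\theta(s)$ denotes the second coordinate. Agent $j$ holds the slot $s_j=(j,\theta_j)$. Each slot has a **signature**, a fixed sequence of actions with the frequencies of $\pi_{\theta(s)}$. To **speak** is to play any action other than $d$. Let $x^*$ maximize $v(x,d)$ over $x\ne d$.

A block has four phases.

1. *Opening roll call.* Each slot in turn gets $L:=T/N^2$ periods. Its holder plays $x^*$, and everyone else plays $d$.
2. *Production.* For $T$ periods, each normal agent plays her signature.
3. *Census.* For $\eta T$ periods, all normal agents play $x^*$.
4. *Closing roll call.* The first phase is repeated.

Nobody reacts to anything within a block. At its end, each agent computes a score from her signals, and the score sets the probability that she changes state.

The main part of the score offsets the direct effect of one's actions and makes the two plans equally attractive. A small extra term rewards the signatures heard in the closing roll call, and makes following one's own strictly optimal. The opening roll call commits each agent to a signature. This works because an agent sees only $d$ during her own slot, so she can never learn that she went unheard.

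### 3.2 A Sufficient Condition

Write $z:=(n-1)/M$ for the probability that a normal agent's partner is normal. If a share $p$ of normal agents is in state 1, average play and welfare per normal agent are approximately
$$Y(p,z):=z(\pi_0+pe)+(1-z)d,\qquad w(p,z):=u(Y,Y)/z.$$
The function $w$ is quadratic in $p$, with $\partial_pw=u(e,Y)+u(Y,e)$.

Fix $u,d,m$, the plans, a smooth positive function $\omega$ on $[m/4,2]$, a number $\eta$ with $1/\eta\in\mathbb N$, and a bound $C_0$. Call these the *fixed data*. Let $\kappa_0\in[1/N,C_0]$ and $\kappa(z):=\kappa_0\,\omega(z)$. Let $\gamma$ be a function on $[m/4,2]$ with $C^2$ norm at most $C_0$. Define
$$\rho_\theta(p,z):=\kappa\theta+\gamma-aw+(1-a)(\theta-p)\,u(e,Y),$$
$$\Gamma(p,z):=\frac{v(Y,d)}{z^2}+\partial_zw+\gamma'-\frac{\omega'}{\omega}(\gamma-aw).$$
Here $\rho_\theta$ is proportional to the typical score in state $\theta$, and $\Gamma$ measures the reward for attending the census.

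**Proposition 1.** *There is $C_1$, depending only on the fixed data, with the following property. Let $n_0\ge mN$, $\mu\in[C_1/N,1]$ and $\max\{1-\delta,\zeta\}\le N^{-C_1}$. Suppose that for all $p\in[0,1]$ and all $n$ in the window,*
$$\rho_0\ge\mu,\qquad\rho_1\le-\mu,\tag{2}$$
$$z\,\Gamma\ge\eta\,(4\|u\|+1).\tag{3}$$
*Then there is a robust equilibrium in the blocks above, such that:*

*(a) The discount factor over one block is at least $1-1/N$.*

*(b) During production, two agents in states $\theta,\theta'$ play pairs of actions with frequencies $\bar r^{-1}\sum_r\pi^r_\theta\otimes\pi^r_{\theta'}$.*

*(c) The expected discounted average over blocks of $a\,w(p,z)$ is within $C_1/N$ of $\gamma(z)$.*

We prove this in the Appendix.

*Proof of Theorem 1.* Consider the vectors $\big(u(e,y),\,u(e,y)+u(y,e)\big)$, where $e,y\in\mathbb R^A$ and the coordinates of $e$ sum to zero. As the game is not aligned, their span is either the plane or a line of negative slope. It therefore contains a vector with signs $(-,+)$.

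Fix $z_*\in[m/2,1]$. As $\pi$ ranges over full-support mixed actions, the vectors $z_*\pi+(1-z_*)d$ span $\mathbb R^A$. So there are finitely many pairs $(\pi^r,e^r)$ whose vectors, taken at $y=z_*\pi^r+(1-z_*)d$, have a sum with signs $(-,+)$.

Append these $\pi^r$ to a long full-support rotation approximating the norm, and set $e^r=0$ on the other components. Scale $e$ down and perturb to dyadic probabilities. We obtain plans whose frequencies in (b) are all within $\varepsilon/2$ of the norm's outcome. For some $c_1\in(0,1)$ they satisfy
$$u(e,Y)\le-c_1,\qquad\partial_pw\ge c_1$$
for all $p\in[0,1]$ and all $z$ near $z_*$. By compactness, finitely many such pairs of plans serve all windows with $W/N$ small.

Let $z_0:=(n_0-1)/M$. Take $\eta\le\varepsilon/4$, $\omega\equiv1$, $\kappa_0=ac_1/3$, and
$$\gamma(z)=a\,w(0,z_0)+ac_1/3+\Lambda\,(z-z_0).$$
A large constant $\Lambda$ gives (3). For small $a$ we have $a\,\partial_pw\le(1-a)c_1$, and hence
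$$\rho_0\ge\gamma(z)-a\,w(0,z),\qquad\rho_1\le\gamma(z)-a\,w(0,z)-2ac_1/3.$$
On the window, $\gamma(z)-a\,w(0,z)=ac_1/3+O(W/N)$. For small $c$, then, (2) holds with $\mu=ac_1/4$.

Since $1\le W\le caN$, we also have $\mu N\ge C_1$ and $\kappa_0\ge1/N$ for small $c$. Proposition 1 applies, and production fills all but a share $\eta+4/N$ of each block. ∎

## 4 The Cost of Robustness

In the contribution game the necessary condition (1) is asymptotically sufficient, even for wide windows.

**Theorem 3.** *Fix the contribution game, $a$ with $0<\alpha<1$, and $m,\varepsilon\in(0,1)$. There is $c>0$ such that the following holds whenever $N\ge1/c$, $n_0\ge mN$ and $\max\{1-\delta,\zeta\}\le N^{-1/c}$. Every robust equilibrium satisfies*
$$\bar x_n\le(n/n_1)^{(1-\alpha)/\alpha}+\varepsilon$$
*throughout the window, and a single robust equilibrium satisfies*
$$\bar x_n\ge(n/n_1)^{(1-\alpha)/\alpha}-\varepsilon$$
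*throughout the window.*

*Proof.* The upper bound follows from (1). For the lower bound, fix $k$ slightly above $(1-\alpha)/\alpha$ and a small dyadic $\vartheta$. Let $\pi_0$ and $\pi_1$ contribute with probabilities $\vartheta$ and $1-\vartheta$. With $z_1:=(n_1-1)/M$, set
$$\omega=z^k,\qquad\gamma=ag(1-3\vartheta)(z/z_1)^k,\qquad\kappa=ag\vartheta\,(z/z_1)^k.$$

Writing $\bar x:=\vartheta+p(1-2\vartheta)$, we have
$$w=g\bar x,\qquad u(e,Y)=-(1-2\vartheta),\qquad v(Y,d)=-(1-a)(1-\alpha)z\bar x.$$
Since $ag<1-a$,
$$\rho_0\ge\gamma-ag\vartheta,\qquad\rho_1\le\kappa+\gamma-ag(1-\vartheta).$$
So (2) holds with $\mu=\min\{1,ag\vartheta\}$ once $\vartheta$ is small. Moreover,
$$z\Gamma=(1-a)\,\bar x\,(k\alpha-1+\alpha)$$
is bounded away from zero, so (3) holds for small $\eta$. By Proposition 1(c), the contribution rate during production is $(1-3\vartheta)(z/z_1)^k+O(1/N)$. ∎

If the window includes $n_1=N$, a share $\lambda$ of bad actors leaves at best a share $(1-\lambda)^{1/\alpha}$ of society contributing. For small $\lambda$, their deviations are multiplied by $1/\alpha$. This is the multiplier of Barton's most robust equilibrium as $\delta\to1$. Theorem 3 shows that no robust equilibrium of a large finite population does better, and extends the formula to every $\lambda<1$.

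## 5 Discussion

**Patience.** Barton's discount factor does not depend on population size, whereas mine approaches one at a polynomial rate. The impossibility result being overturned holds at every discount factor, so this does not affect the threshold for altruism. I do not know the best rate.

**Tails.** Corollary 1(b) gives an exact equilibrium for the binomial prior conditioned on an event of probability tending to one. Under the untrimmed prior, the same strategies are mutual best responses for every realization of types in that event. I have not shown that the untrimmed game has an exact cooperative equilibrium. By (1), an ex post construction cannot give nearly full cooperation there when $a\to0$.

**Simplicity.** The equilibria use the calendar, a common value of $a$, and the knowledge that bad actors play $d$. They mark the boundary of what altruism makes possible. They are not as plausible a description of behaviour as Barton's stationary strategies.

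## Appendix: Proof of Proposition 1

The letter $C$ denotes constants depending only on the fixed data. We choose weights $1\le\sigma_0\le\sigma_1\le\sigma_2\le\sigma_3$ in this order, each large relative to its predecessors and to the constants $C$. The notation $O(\cdot)$ may depend on the weights. We choose $C_1$ last; note that $N\ge C_1$.

Take $T\in[N^{C_1/2},2N^{C_1/2}]$ divisible by $N^2/\eta$ and by the cycle length defined below. A quantity is **negligible** if it is at most
$$N^C\big(T^{-1/2}+(1-\delta)T+\zeta\big).$$
For large $C_1$, the negligible quantities we meet are below $N^{-3}$, and claim (a) holds. Write $\nu:=n-1=Mz$ and $\beta(z):=(1-z)/z$.

### A.1 Signatures and Scores

Embed the slots in a field $\mathbb F$ whose order is a power of two between $2N$ and $4N$. During production, let $(r,\lambda_1,\lambda_2)$ cycle through $\{1,\dots,\bar r\}\times\mathbb F^2$. The signature action $x_s(t)$ is the image of $\lambda_1+\lambda_2s$ under a map that carries the uniform distribution to $\pi^r_{\theta(s)}$.

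In a uniformly chosen production period, and given $r$, the signatures are then pairwise independent. This gives (b). Put
$$\xi_s(t):=x_s(t)-\pi^{r(t)}_{\theta(s)},\qquad X^\circ_s:=\operatorname{avg}_t\langle\xi_s(t),x_s(t)\rangle/M,$$
where averages over $t$ are over production.

From her signals $y_{j,t}$, agent $j$ computes the following statistics:

- $\bar y_j$, the rotation whose $r$-th component is her average production signal in periods with $r(t)=r$;
- $G_j:=\operatorname{avg}_t v(y_{j,t},x_{s_j}(t))$;
- $X_{j,s}:=\operatorname{avg}_t\langle\xi_s(t),y_{j,t}\rangle$ for every slot $s$;
- $z_j$, the frequency of $x^*$ in the census;
- $f_{j,s}$ and $f'_{j,s}$, equal to $M$ times the frequency of signals other than $d$ in slot $s$ of the opening and closing roll calls.

Before use, $z_j$ is smoothly truncated to $[m/4,2]$, leaving $[m/3,3/2]$ unchanged. Similarly, $f$ and $f'$ are smoothly truncated to $[0,5]$, leaving $[0,4]$ unchanged.

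Fix a linear functional $\ell$ with $\ell(e)=1$, and set
$$p_j:=\ell\big(\bar y_j-Y(0,z_j)\big)/z_j,\qquad h_\theta(z):=u(\pi_\theta,\pi_\theta)+\beta(z)\,v(\pi_\theta,d).$$
With all functions evaluated at $(p_j,z_j)$, define
$$F_j:=-G_j-\beta\,v(\bar y_j,d)+w+(\theta_j-p_j)\partial_pw+\kappa\theta_j+\gamma+\frac{u(e,e)(\theta_j+p_j-2\theta_jp_j)-h_{\theta_j}}{M},$$
$$Q_j:=\frac1{Mz_j}\sum_{s\ne s_j}f'_{j,s}\,(X_{j,s}-X_s^\circ)-\Big(1-\frac1{Mz_j}\Big)X_{j,s_j},$$
$$D_j:=\sum_{s\ne s_j}f'_{j,s}-Mz_j,\qquad\qquad\Phi(D):=\sqrt{1+D^2}-1,$$
$$Z_j:=\frac{\sigma_2}{N^2}\sum_{s\ne s_j}\big(f_{j,s}+f'_{j,s}-2f_{j,s}f'_{j,s}\big)+\frac{\sigma_3}{N}\big(f_{j,s_j}+f'_{j,s_j}\big).$$

Here $F_j$ is the main term and $Q_j$ rewards signatures. The quantity $D_j$ compares the roll call with the census. The term $Z_j$ penalizes inconsistent answers and speech in $j$'s own slot.

Agent $j$'s **score** is
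$$R_j:=\operatorname{clip}_{\theta_j}\!\left(\frac{F_j+\sigma_0Q_j-\sigma_1N^{-2}\Phi(D_j)}{\omega(z_j)}\right)-Z_j+B_j.$$
The correction $B_j$, defined in A.3, is negligible along with its first two derivatives. It depends only on $s_j$ and the closing roll call.

To define the clips, let $\mu':=\mu/(4\max\omega)$ and take a large constant $C'$. The function $\operatorname{clip}_0$ is smooth, takes values in $[\mu',C']$, equals the identity on $[2\mu',C'-1]$, and has first two derivatives $O(N)$. Set $\operatorname{clip}_1(t):=-\operatorname{clip}_0(-t)$.

Since $Z_j=O(1/N)$ always, $R_j$ is bounded, positive in state 0, and negative in state 1. Let $\hat\delta$ be the discount factor over a block. Everyone starts in state 0, and $j$'s next state is 1 with probability
$$\theta_j+\frac{1-\hat\delta}{\hat\delta\,\kappa_0}R_j\in[0,1].\tag{4}$$

### A.2 The Problem within a Block

Fix $S$, an agent $i\in S$, and the slots held by $\mathcal N:=S\setminus\{i\}$. Call these slots **occupied** and all others **vacant**. Let $K_{-i}$ be the number of agents of $\mathcal N$ in state 1, and let $p:=K_{-i}/\nu$. The agents in $\mathcal N$ conform, and $i$ maximizes the expectation of
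$$\Pi:=\frac1T\sum_{t}\delta^{t-1}U_{i,t}+\omega(z)\sum_{j\in\mathcal N}R_j,$$
where the first sum is over the block.

We give $i$ extra information: $S$, the occupied slots, and the true actions of her past partners. We call the last of these her **partner history**. Her own actions do not affect it. A pure strategy is thus a map from partner histories to actions, and we may alter one action while holding all the others fixed.

Fix a strategy and a partner history up to some date. The **forecast** of $j$'s statistics replaces each of $j$'s signals by its expectation under $\zeta=0$. For past periods, the expectation is conditional on the partner history. For later periods, it is conditional on the actions played in that period. The forecast is random only through $i$'s later actions.

**Lemma 1.** *Condition on a partner history up to some date.*

*(a) Evaluating $R_j$ at the forecast changes its expectation negligibly. Let $t$ be the next period, or any period of a vacant slot. Changing $i$'s action at $t$ from $x'$ to $x$ changes $\mathbb E\Pi$ by*
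$$\frac1{TM}\,v\Big(x-x',\sum_{k\ne i}x_{k,t}\Big)+\frac{\omega(z)}M\sum_{j\in\mathcal N}\mathbb E\big[\nabla R_j\cdot\Delta_j\,\big|\,i\text{ meets }j\text{ at }t\big]+\frac{\text{negligible}}T.$$
*Here $\nabla R_j$ is evaluated at the forecast, and $\Delta_j$ is the change in $j$'s statistics when her signal at $t$ changes from $x'$ to $x$.*

*(b) Suppose $i$ has not so far spoken in an occupied slot. Then the forecasts of $\bar y_j$, $G_j$, $z_j$ and $p_j$ are within $C/N$ of $Y(p,z)$, $v(Y(p,z),\pi_{\theta_j})$, $z$ and $p$. The forecasts also satisfy $|X_{j,s}|\le C/N$ and $f_{j,s},f'_{j,s}\le3$. No truncation or clip is active at the forecast.*

*Proof.* (a) There are at most $CN$ statistics, each a sum over periods of terms bounded by $N^C/T$. The first two derivatives of $R_j$ are bounded by $N^C$.

Given the partner history, past signals are independent across periods. Later signals minus their forecasts are martingale differences, up to the noise $\zeta$. So the expected distance between the statistics and their forecast is negligible, even conditional on the match at $t$.

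The action at $t$ changes only the signal of $i$'s partner, who is $j$ with probability $1/M$. Taylor's theorem gives the formula.

(b) Consider a past period, and let $n_x$ be the number of agents other than $i$ who played $x$. Given her partner's action, $i$'s partner is uniform among those who played it, and the rest are matched uniformly. If $j$ played $x$, she therefore met $i$ with probability at most $1/n_x$. The law of the action she met is within $C/n_x$ of the average action of the agents other than $i$ and $j$.

In production, pairwise independence and Chebyshev's inequality show that every $n_x$ is at least $N/C$, except in a share $C/N$ of periods. In the census, $n_{x^*}\ge\nu$. In later periods, the forecast is within $C/N$ of the same average. Averaging over periods gives the bounds on $\bar y_j,G_j,z_j,p_j$ and $X_{j,s}$, using pairwise independence for $G_j$ and $X_{j,s}$.

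In a slot other than her own, $j$ meets a speaker with probability at most $\frac1{N-2}+\frac1{N-3}\le\frac3M$. In her own slot she can hear only $i$, and only in later periods. This bounds $f$ and $f'$.

It follows that $Q_j$ and $N^{-2}\Phi(D_j)$ are $O(1/N)$. Finally, $\pi_\theta+\beta d=Y/z+(\theta-p)e$, so
$$v(Y,\pi_\theta+\beta d)=(1+a)w+(\theta-p)\,v(Y,e).$$
Hence $F_j=\rho_{\theta_j}(p,z)+O(1/N)$ at the forecast. By (2), the clip is inactive. ∎

### A.3 Indifference between Slots

Suppose that $i$ takes a vacant slot $s$ and conforms as its holder. Let $H$ be the set of all $n$ held slots. By anonymity, her expected payoff is a function $\Pi(s,H)$.

**Lemma 2.** *The correction $B_j$ can be chosen so that*
$$\Pi(s,H)=\kappa(z)K_{-i}+c_n$$
*for every set $H$ of slots with size in the window and every $s\in H$. The constant $c_n$ does not otherwise depend on $s$ or $H$.*

*Proof.* First take $B_j=0$, and use the forecast at the start of the block. Let $\theta_i:=\theta(s)$ and $K:=K_{-i}+\theta_i$. Then $z_j=z$ and $p_j=(K-\theta_j)/\nu$. The forecast of $X_{j,s'}$ is $X^\circ_{s'}$ for $s'\in H\setminus\{s_j\}$, and zero otherwise. So $Q_j=D_j=Z_j=0$.

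Let $P:=\sum_{j\in\mathcal N}(\pi_{\theta_j}+\beta d)=M\,Y(p,z)$. By pairwise independence, $i$'s average flow utility in production is
$$\frac1M\Big[v(\pi_{\theta_i},P)+a\,u(P,P)-a\sum_{j\in\mathcal N}u(\pi_{\theta_j},\pi_{\theta_j})-a(N-n)\,u(d,d)\Big].$$
The first two terms of $F_j$, summed over $\mathcal N$, equal
$$-\frac1M\sum_{j\in\mathcal N}v\big(\pi_{\theta_i}+P-\pi_{\theta_j},\ \pi_{\theta_j}+\beta d\big).$$
These two expressions add up to
$$-\nu\,w(p,z)+\frac1M\sum_{j\in\mathcal N}h_{\theta_j}-\frac{a(N-n)}M\,u(d,d).\tag{5}$$

Write $w=w_0+w_1p+w_2p^2$, where $w_2=z\,u(e,e)$. The terms of $F_j$ involving $w$ and $u(e,e)$ equal
$$w_0+w_1\theta_j+\frac{w_2}{\nu}\Big[\theta_j+2\theta_j(K-1)-\frac{K(K-1)}\nu\Big].$$
For either value of $\theta_i$, the brackets sum over $\mathcal N$ to $K_{-i}^2$. These terms therefore sum to $\nu\,w(p,z)$, cancelling the first term of (5). The terms $h_{\theta_j}$ cancel as well.

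What remains is $\kappa K_{-i}$ plus a function of $n$. Undiscounted flow utility in the other three phases depends only on $n$. So the lemma holds up to a negligible error $E(s,H)$.

To remove the error, fix a smooth $\chi$ with values in $[0,1]$. It equals one within Euclidean distance $\frac14$ of the origin and vanishes beyond distance $\frac13$. Set
$$B_j:=\sum_{H'\ni s_j}b(s_j,H')\;\chi\big((f'_{j,s})_{s\ne s_j}-\mathbf 1_{H'\setminus\{s_j\}}\big),$$
summing over sets $H'$ with size in the window. At most one term is non-zero.

Under conforming play, $\mathbb EB_j=(\mathcal Pb)(s_j,H)$, where $\mathcal P$ is a linear operator at negligible distance from the identity in the supremum norm. So there is a negligible $b$ solving
$$\omega(z)\,(\mathcal Pb)(s,H)=E(s,H)-\frac1\nu\sum_{s'\in H}E(s',H).$$
Summing this equation over the $\nu$ slots other than $s$ gives exactly $-E(s,H)$. ∎

### A.4 Deviations within a Block

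**Lemma 3.** *No strategy gives $\mathbb E\Pi>\kappa(z)K_{-i}+c_n$.*

*Proof.* We improve an arbitrary pure strategy in five steps. At the forecasts of Lemma 1(b), the term $\sigma_0Q_j-\sigma_1N^{-2}\Phi(D_j)$ has derivative at most $C\sigma_1/N^2$ in each $f'_{j,s}$. For $s\ne s_j$, the derivatives of $Z_j$ in $f_{j,s}$ and $f'_{j,s}$ are at most $C\sigma_2/N^2$.

**Step 1: she is silent in occupied slots.** Go through the periods in order, so that Lemma 1(b) applies at each. Speaking once raises her partner's $f$ or $f'$ by $M/L$. By Lemma 1(a), doing so in an occupied slot changes $\mathbb E\Pi$ by at most
$$\frac1{NL}\Big(-\frac{\sigma_3}C+C\sigma_2\Big)+\frac CT,$$
where the negative term comes from the slot's holder. This is negative, since $T=N^2L$ and $\sigma_3$ is large. We replace each such action by $d$.

**Step 2: she attends the census.** Playing $x^*$ instead of another action raises her partner's $z_j$ by $1/(\eta T)$.

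Differentiate $F_j/\omega(z_j)$ in $z_j$, multiply by $\omega(z)$, and average over $\mathcal N$. The terms proportional to $\theta_j-p$ average to zero, and these include the effect through $p_j$. The result is $\Gamma(p,z)+O(1/N)$. The other parts of the score contribute $O(1/N)$.

The gain is therefore $(z\Gamma+O(1/N))/(\eta T)$. By (3), it exceeds the direct loss, which is at most $4\|u\|/T$.

**Step 3: in each vacant slot, she always speaks or never speaks.** Condition on the partner history of the whole block. Let $\phi$ and $\phi'$ be the shares of periods in which she speaks in a given vacant slot, at the opening and the closing. These are the forecasts of $f_{j,s}$ and $f'_{j,s}$ for every $j$. The terms $Z_j$ thus contribute
$$-\omega(z)\,\nu\,\sigma_2N^{-2}\,(\phi+\phi'-2\phi\phi').$$
By Lemma 1(a), everything else changes by at most $C\sigma_1/(NL)$ when one action in this slot is changed.

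Round both $\phi$ and $\phi'$ to 1 if $\phi\ge\frac12$, and to 0 otherwise. Let $\epsilon\le\frac12$ and $\epsilon'$ be the distances moved. Then
$$\phi+\phi'-2\phi\phi'=\epsilon+\epsilon'-2\epsilon\epsilon'\ge\max\{\epsilon,\epsilon'/2\}\ge(\epsilon+\epsilon')/3.$$
As $\sigma_2$ is large relative to $\sigma_1$, rounding is an improvement.

The rounded strategy is feasible. Her partners all play $d$ in a vacant slot, so $\phi$ is determined when the slot opens. We may also assume that she speaks by playing $x^*$. This maximizes her direct payoff and leaves the law of the statistics unchanged.

She now speaks throughout a set $J$ of vacant slots in both roll calls, and is otherwise silent in them. The set $J$ is determined by the end of the opening roll call.

**Step 4: $J$ is a single slot.** Condition on the partner history of the opening roll call, and suppose $|J|\ne1$. Replace $J$ by one vacant slot, leaving her production behaviour unchanged.

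At the forecast, $F_j$ and $Z_j$ are unchanged, while $D_j$ falls in absolute value from $\big||J|-1\big|$ to zero. Since $\Phi(|J|-1)\ge(|J|+1)/8$, she gains at least $\sigma_1(|J|+1)/(CN)$. Through the terms $Q_j$ and her direct payoff, she loses at most $C\sigma_0(|J|+1)/N$. As $\sigma_1$ is large relative to $\sigma_0$, the replacement is an improvement.

**Step 5: if $J=\{s\}$, she plays the signature of $s$.** Consider any production period $t$. The census and the closing roll call lie in the future, so the forecasts satisfy $z_j=z$ and $f'_{j,s'}=\mathbf 1\{s'\in H\setminus\{s_j\}\}$ exactly.

Change her action from $x'$ to $x=x_s(t)$. In Lemma 1(a), multiplied by $TM$, there are three effects.

- The terms $-G_j-\beta\,v(\bar y_j,d)$ contribute $-\sum_{j\in\mathcal N}v(x-x',x_{s_j}(t)+\beta d)$. This cancels the direct effect.
- The rest of $F_j$ has derivative $2w_2(\theta_j-p_j)$ in $p_j$, up to $C/N$. Since $|p_j-p|\le C/N$, these derivatives sum to at most $C$ in absolute value. Their contribution is thus at most $C$ in absolute value.
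- Let $\Xi:=\sum_{s'\in H}\xi_{s'}(t)$. The coefficient of $j$'s signal in $TQ_j$ is $\Xi/\nu-\xi_{s_j}(t)$. These coefficients sum over $\mathcal N$ to $\xi_s(t)$.

The third effect is therefore
$$\sigma_0\langle\xi_s(t),x-x'\rangle=\sigma_0\big(1-\pi^{r(t)}_{\theta(s)}(x)+\pi^{r(t)}_{\theta(s)}(x')\big)\ge\sigma_0/C,$$
because the plans have full support. For large $\sigma_0$, the change is an improvement.

**Conclusion.** She now chooses a vacant slot $s$, possibly in response to the opening roll call, and conforms as its holder.

The opening roll call enters the scores only through $Z_j$, which lies outside the clip and is a sum over slots. The terms for occupied slots do not depend on her choice of $s$. The terms for vacant slots are independent of her partner history. The same is true of her flow utility during the opening roll call.

Her conditional expected payoff is therefore $\Pi(s,H)$ plus a mean-zero term that does not depend on $s$. Lemma 2 completes the proof. ∎

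### A.5 The Repeated Game

Define
$$V:=\frac{T\,(\kappa(z)K_{-i}+c_n)}{1-\hat\delta},$$
and let $V'$ be its value at the start of the next block. Both of $i$'s own slots are vacant. So (4) and Lemmas 2 and 3 give
$$\mathbb E\Big[\sum_t\delta^{t-1}U_{i,t}+\hat\delta V'\Big]=T\,\mathbb E\Pi+\hat\delta V\le V$$
for every strategy, with equality if she conforms in either state.

This holds conditional on everything that happened before the block. Iterating over blocks shows that conforming is a best response for every $S$ with size in the window. The profile is a robust equilibrium.

It remains to prove (c). Since everyone starts in state 0, summing (4) over blocks shows that the discounted averages of $\mathbb ER_j$ and $\kappa_0\,\mathbb E\theta_j$ coincide. Given the states, Lemma 1 yields
$$\omega(z)\,\mathbb ER_j=\rho_{\theta_j}(p,z)+O(1/N),$$
where $p$ may be taken to be the share of $S$ in state 1. The average of $\rho_{\theta_j}$ over $S$ is $\kappa p+\gamma-aw$. Hence the discounted average of $\gamma-aw$ is $O(1/N)$. ∎
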